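\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal bounds for the Cheeger constant]{Optimal bounds for the Cheeger constant of convex co-compact hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the supremum of the Cheeger constant over all acylindrical convex co-compact hyperbolic 3-manifolds is $1.38908\ldots$, the Cheeger constant of the Apollonian gasket group. The structure with totally geodesic convex core boundary is the unique maximizer in its deformation space for infinitely many manifolds, but for some it is not a maximizer at all. We also extend the Fuchsian bound of Vargas Pallete and Viana to complete manifolds of dimension $n\geq3$ with $Ric\geq-(n-1)$ and two ends of infinite volume.
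\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $M=\HH^3/\Gamma$ be an orientable non-compact hyperbolic 3-manifold. The convex hull of the limit set of $\Gamma$ projects to the \textit{convex core} of $M$, and $M$ is \textit{convex co-compact} when this core is compact. In that case $M$ is the interior of a compact manifold $N$. It is \textit{quasi-Fuchsian} if $N=\Sigma\times[0,1]$ for a closed surface $\Sigma$, and \textit{Fuchsian} if moreover its metric is $dr^2+\cosh^2(r)g_\Sigma$. We call $M$ and $N$ \textit{acylindrical} if $N$ is not a ball, has incompressible boundary and contains no essential annulus. By theorems of Thurston and Mostow, the interior of an acylindrical $N$ has a unique convex co-compact structure $M_{TG}$ whose convex core $N_{TG}$ has totally geodesic boundary. Writing $|\cdot|$ for both volume and area, we set
\[
\rho(N)=\frac{|N_{TG}|}{|\partial N_{TG}|}.
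\]

The Cheeger constant of a complete non-compact manifold is
\[
h(M)=\inf\bigg\{\frac{|\partial\Omega|}{|\Omega|}\,:\,\Omega\subset M\text{ is a compact smooth domain}\bigg\}.
\]
It bounds the bottom of the spectrum through $\lambda_0(M)\geq h(M)^2/4$, see \cite{C}. Vargas Pallete and Viana \cite{VV} proved that quasi-Fuchsian and acylindrical manifolds satisfy
\begin{equation}\label{eq:VV}
h(M)\leq\frac2\alpha\approx1.66711,\qquad\text{where }\alpha=\coth\alpha>0,
\end{equation}
with equality exactly in the Fuchsian case. Since acylindrical manifolds are never Fuchsian, their theorem leaves open the best constant for that class. In this paper we find that constant, and we also determine how far the hypotheses of \eqref{eq:VV} can be relaxed.

For $n\geq3$ and $\rho\geq0$ define
\[
\Phi_n(\rho)=\min_{r>0}\frac{\cosh^{n-1}r}{\rho+\int_0^r\cosh^{n-1}t\,dt},\qquad\Phi=\Phi_3.
\]
Explicitly, $\Phi(\rho)=2\tanh\beta$ where $\coth\beta-\beta=2\rho$, so that $\Phi(0)=2/\alpha$. Let $V_8=3.66386\ldots$ be the volume of the regular ideal octahedron, and put $\rho_\infty=V_8/4\pi=0.29156\ldots$. By an \textit{Apollonian manifold} we mean the quotient of $\HH^3$ by a torsion-free subgroup of finite index in the Coxeter group $[3,3,\infty]$, whose limit set is the Apollonian gasket.

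\begin{theorem}\label{thm:acyl}
Let $M$ be an acylindrical convex co-compact hyperbolic 3-manifold, the interior of $N$. Then
\[
h(M)\leq\Phi(\rho(N))<\Phi(\rho_\infty)\approx1.38908,
\]
and the first inequality is strict unless $M=M_{TG}$. Both bounds are optimal: there is a sequence of acylindrical manifolds $N$ with $h(M_{TG})=\Phi(\rho(N))$ and $\rho(N)\to\rho_\infty$. Moreover, Apollonian manifolds have Cheeger constant exactly $\Phi(\rho_\infty)$.
\end{theorem}

Thus, for infinitely many commensurability classes, $M_{TG}$ is the unique maximizer of $h$ in its deformation space, just as the Fuchsian locus is in \cite{VV}. One might expect this for every acylindrical manifold, because $M_{TG}$ always minimizes the volume of the convex core \cite{AST}. For the corresponding problem about the Hausdorff dimension of the limit set, see \cite{CMT,DSV}. For the Cheeger constant the expectation is false.

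\begin{theorem}\label{thm:counter}
There is an acylindrical convex co-compact hyperbolic 3-manifold $M$ with $h(M)>h(M_{TG})$.
\end{theorem}

We do not determine the supremum of $h$ on every individual deformation space.

The bound \eqref{eq:VV} itself needs neither constant curvature nor dimension three. Let $\alpha_n$ be the point where the minimum defining $\Phi_n(0)$ is attained.

\begin{theorem}\label{thm:ricci}
Let $M^n$, $n\geq3$, be complete and connected with $Ric_M\geq-(n-1)$. Suppose that some set $E$ of finite perimeter satisfies $|E|=|M\setminus E|=\infty$, as happens when $M$ has two ends of infinite volume. Then
\[
h(M)\leq\Phi_n(0).
\]
If equality holds, then $M$ contains a properly embedded totally geodesic hypersurface $\Sigma$ of finite volume whose $\alpha_n$-neighborhood is $\Sigma\times(-\alpha_n,\alpha_n)$ with the metric $dr^2+\cosh^2(r)g_\Sigma$.
\end{theorem}

The constant is attained in every dimension, and the rigid region cannot be enlarged; see Remark \ref{rem:slab}.

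\begin{corollary}\label{cor:all}
Let $M$ be a convex co-compact hyperbolic 3-manifold, the interior of $N$. If $N$ is not a handlebody, then $h(M)\leq2/\alpha$. If in addition $\partial N$ is incompressible, then equality holds if and only if $M$ or a double cover of $M$ is Fuchsian.
\end{corollary}

Neither hypothesis can be dropped. Handlebodies of every genus carry structures with $h$ arbitrarily close to $2$, and equality does occur with compressible boundary; see Remark \ref{rem:examples}.

\begin{remark}
Theorem \ref{thm:ricci} is the isoperimetric counterpart of results of Wang \cite{W} and Li--Wang \cite{LW}. The latter gives $\lambda_0\leq n-2$ when there are two ends of infinite volume, with equality only for warped products $dr^2+\cosh^2(r)g_\Sigma$. For $n=3$, combining this with Cheeger's inequality yields only $h\leq2$.
\end{remark}

\begin{remark}
The proof of \eqref{eq:VV} in \cite{VV} rests on the renormalized volume. We replace it with the Heintze--Karcher comparison \cite{HK}, used as in Gromov's proof of the Levy--Gromov inequality \cite{G} and in \cite{B}. From \cite{VV} we take the idea of applying \cite{AST} to a region with minimal boundary, and the vector field that computes $h$ for warped products. The number $\rho_\infty$ comes from Miyamoto's theorem \cite{Mi}; see \cite{DV} for recent work on the ratio $\rho(N)$. The main new ingredients are the vector field of Section \ref{sec:sharp} and the example of Section \ref{sec:counter}.
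\end{remark}

\section{Preliminaries}

\subsection{The Cheeger constant}
Mean curvature always means the trace of the second fundamental form $A$. We use the standard compactness and regularity theory for sets of finite perimeter \cite{Ma}.

\begin{lemma}\label{lem:basic}
Let $M$ be complete and non-compact.
\begin{enumerate}
\item $h(M)\int|u|\leq\int|Du|$ for every integrable $u$ of bounded variation.
\item If $\widehat M$ covers $M$, then $h(\widehat M)\geq h(M)$.
\item If a vector field satisfies $|X|\leq1$ and $\dv X\geq h$ in the sense of distributions, then $h(M)\geq h$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the coarea formula, $h(M)$ is the best constant in (1) for compactly supported Lipschitz functions $u\geq0$. The general case follows by cutting off and smoothing. For (2), sum a test function on $\widehat M$ over the fibers. This preserves $\int u$ and does not increase $\int|\nabla u|$. For (3), note that $h\int u\leq-\int\langle X,\nabla u\rangle\leq\int|\nabla u|$.
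\end{proof}

The next lemma is an equivariant form of \cite[Section 2.1]{VV}.

\begin{lemma}\label{lem:cheegerset}
Let $M=M_{TG}$ be acylindrical with $h=h(M)<2\tanh1$. There is a compact smooth domain $C$ with $|\partial C|=h|C|$ which is invariant under all isometries of $M$ and lies in the $1$-neighborhood $K_1$ of the convex core. Its boundary has mean curvature $h$, and $\int_{\partial C}|A|^2\leq2|\partial C|$.
\end{lemma}

\begin{proof}
Outside $K_1$, the gradient of the distance to the core has divergence at least $2\tanh 1$. Hence
\[
\Per(\Omega\cap K_1)\leq\Per(\Omega)-2\tanh(1)\,|\Omega\setminus K_1|,
\]
and a minimizing sequence for $h$ can be taken inside $K_1$. Subsets of $K_1$ of small volume have large ratio, so a minimizer of positive volume exists. The functional $\Per(\Omega)-h|\Omega|$ is non-negative and submodular, so a union of two minimizers is a minimizer. Let $C$ be the union of the images of one minimizer under the finite isometry group. It minimizes this functional, so $\partial C$ is smooth with mean curvature $h$. The second variation with unit normal speed gives $\int_{\partial C}(2-|A|^2)\geq0$.
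\end{proof}

\subsection{Warped products}\label{sec:warped}
Write $w(r)=\cosh^{n-1}r$ and $v(r)=\int_0^rw$. The derivative of $w/(\rho+v)$ has the sign of $\rho-\Theta(r)$, where
\[
\Theta=\frac{w\coth r}{n-1}-v,\qquad\Theta'=-\frac{w}{(n-1)\sinh^2r}.
\]
For $n\geq3$ the function $\Theta$ decreases from $+\infty$ to $-\infty$. Therefore the minimum defining $\Phi_n(\rho)$ is attained only at $\beta=\Theta^{-1}(\rho)$, and $\Phi_n(\rho)=(n-1)\tanh\beta$. In particular $\Phi_n$ is continuous and strictly decreasing. For $n=3$ we have $\Theta=(\coth r-r)/2$.

Let $\Sigma^{n-1}$ be closed and give $\Sigma\times\RR$ the metric $dr^2+\cosh^2(r)g_\Sigma$. As in \cite{VV}, consider the vector field
\begin{equation}\label{eq:X0}
X_0=\Phi_n(0)\,\frac vw\,\partial_r\quad\text{for }|r|\leq\alpha_n,\qquad X_0=\nabla|r|\quad\text{for }|r|\geq\alpha_n.
\end{equation}
It is continuous and satisfies $|X_0|\leq1$ and $\dv X_0\geq\Phi_n(0)$. The slab $\{|r|\leq\alpha_n\}$ has ratio $\Phi_n(0)$, so this is the Cheeger constant of the warped product.

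\begin{remark}\label{rem:slab}
Suppose $Ric_\Sigma\geq-(n-2)$. Replace $\cosh$ by any smooth positive even function $f$ which equals $\cosh$ on $[0,\alpha_n]$ and satisfies $0\leq(f'/f)'\leq1-(f'/f)^2$. Then $f''\leq f$ and $(f')^2\leq f^2-1$, so $Ric\geq-(n-1)$. The field \eqref{eq:X0} still shows that $h=\Phi_n(0)$. Hence equality in Theorem \ref{thm:ricci} does not determine the metric outside the slab.
\end{remark}

\subsection{Neighborhoods of minimal hypersurfaces}

\begin{proposition}\label{prop:HK}
Let $M^n$, $n\geq3$, be complete and non-compact with $Ric_M\geq-(n-1)$. Let $Z\subset M$ be non-empty and of one of the following types:
\begin{enumerate}
\item[(a)] a compact domain with smooth minimal boundary $S$;
\item[(b)] the support of the perimeter measure of a locally perimeter minimizing set of finite perimeter, with regular part $S$.
\end{enumerate}
Put $\rho=|Z|/|S|$, where $|Z|$ is $n$-dimensional volume, so that $\rho=0$ in case \textup{(b)}. Then $h(M)\leq\Phi_n(\rho)$. If equality holds, then $S$ is totally geodesic. In case \textup{(b)} equality also implies that $Z=S$ and that the $\alpha_n$-neighborhood of $S$ is $S\times(-\alpha_n,\alpha_n)$ with the metric $dr^2+\cosh^2(r)g_S$.
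\end{proposition}

\begin{proof}
Let $d$ be the distance to $Z$. A point of $Z$ that is nearest to some point outside $Z$ belongs to $S$. In case (b) this is Gromov's observation \cite{G}: a tangent cone at such a point lies in a half-space and so is a hyperplane.

Let $\mathcal N$ be the set of unit normals to $S$ that point out of $Z$. Its measure $A_0$ is $|S|$ in case (a) and $2|S|$ in case (b), so $|Z|=\rho A_0$. For $\xi\in\mathcal N$ let $\ell(\xi)>0$ be the supremum of those $t$ with $d(\exp t\xi)=t$. The map $(\xi,t)\mapsto\exp t\xi$ is injective on $\{0<t<\ell(\xi)\}$, and its image has full measure in $M\setminus Z$. Let $J(\xi,t)$ be its Jacobian, extended by zero for $t\geq\ell(\xi)$. Since $S$ is minimal, the Riccati equation gives $\partial_t\log J\leq(n-1)\tanh t$ for $t<\ell(\xi)$, see \cite{HK}. Therefore
\[
a(t)=\frac1{w(t)}\int_{\mathcal N}J(\xi,t)\,d\xi
\]
is non-increasing, with $a(0^+)=A_0$. It follows that the volume $V(t)$ of $\{d\leq t\}$ is finite and satisfies
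\begin{equation}\label{eq:V}
V(t)=\rho A_0+\int_0^ta\,w\geq a(t)\big(\rho+v(t)\big).
\end{equation}
Apply Lemma \ref{lem:basic}(1) to $u=\min\{1,(t+\varepsilon-d)_+/\varepsilon\}$ and let $\varepsilon\to0$. This gives
\[
h(M)V(t)\leq a(t)w(t)\leq\frac{w(t)}{\rho+v(t)}\,V(t).
\]
The choice $t=\beta=\Theta^{-1}(\rho)$ proves the inequality.

If equality holds, then \eqref{eq:V} is an equality at $t=\beta$, so $a\equiv A_0$ on $(0,\beta)$. Hence $\ell(\xi)\geq\beta$ and $J=w$ on $(0,\beta)$ for almost every $\xi$, and by continuity for every $\xi$. Equality in the Riccati comparison forces the level sets of $d$ to have shape operator $\tanh(t)\,\mathrm{Id}$. So $S$ is totally geodesic and the metric has the warped form for $d<\beta$.

Finally, let $p\in Z$ in case (b). Choose $\xi_i\in\mathcal N$ converging to a unit vector $\xi$ at $p$. Then $d(\exp\beta\xi)=\beta$, so $p$ is a nearest point and lies in $S$. Being a boundary, $S$ is two-sided, which completes the proof.
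\end{proof}

\section{Proof of the main results}

\subsection{The upper bounds in Theorem \ref{thm:acyl}}\label{sec:upper}
Suppose that $N$ has incompressible boundary and is neither a ball nor an interval bundle over a closed surface. By \cite{FHS}, least area surfaces homotopic to the components of $\partial N$ are embedded and disjoint. They bound a compact domain $Z\subset M$ homeomorphic to $N$. Proposition \ref{prop:HK} gives
\begin{equation}\label{eq:Z}
h(M)\leq\Phi\big(|Z|/|\partial Z|\big).
\end{equation}

Now let $N$ be acylindrical. We use two volume estimates.
\begin{itemize}
\item (\textit{Agol--Storm--Thurston \cite[Section 2]{AST}}): Every hyperbolic metric on $N$ with minimal boundary has volume at least $|N_{TG}|$.
\item (\textit{Miyamoto \cite{Mi}}): A finite volume hyperbolic 3-manifold with totally geodesic boundary has volume at least $\rho_\infty$ times its boundary area. Equality holds only for manifolds made of regular ideal octahedra, and these are not compact.
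\end{itemize}
The Gauss equation and the Gauss--Bonnet theorem give $|\partial Z|\leq2\pi|\chi(\partial N)|=|\partial N_{TG}|$. Hence
\[
|Z|/|\partial Z|\geq\rho(N)>\rho_\infty,
\]
and both inequalities follow from \eqref{eq:Z}. If $h(M)=\Phi(\rho(N))$, then \eqref{eq:Z} is an equality. So $\partial Z$ is totally geodesic and $M=M_{TG}$.

\subsection{Optimality in Theorem \ref{thm:acyl}}\label{sec:sharp}
In this subsection $n=3$. Write $\HH^3=\HH^2\times\RR$ with the metric $dr^2+\cosh^2(r)g_{\HH^2}$. For an integer $q\geq7$ let $\mathcal T\subset\HH^2$ be the triangle with angles $\pi/q,\pi/2,\pi/3$. Take polar coordinates $(\delta,\varphi)$ at the first vertex, with the right angle on $\varphi=0$, and put
\[
t_0=\frac{\sin(\pi/q)}{\sqrt{1-3\sin^2(\pi/q)}},\qquad t=t_0\cosh\delta,\qquad x=\frac{q\varphi}{2\pi},\qquad\kappa=\frac{2\pi}{q\,t_0}.
\]
By right triangle trigonometry, $\mathcal T=\{0\leq x\leq\frac12,\ t_0\leq t\leq\tau(x)\}$, with
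\[
\tau=\frac{t_0\cos\varphi}{\sqrt{4\sin^2(\pi/q)-\sin^2\varphi}}<1,\qquad g_{\HH^2}=\frac{dt^2}{t^2-t_0^2}+\kappa^2(t^2-t_0^2)\,dx^2.
\]
The surface $\{\tanh r=-t\}$ is a plane orthogonal to the line $\{\delta=0\}$. The value of $t_0$ is the one for which it meets the wall $\{t=\tau(x)\}$ at angle $\pi/3$. Thus
\[
D=\{(p,r):p\in\mathcal T,\ \tanh r\geq-t(p)\}
\]
is the fundamental polyhedron of the Coxeter group $[3,3,q]$. Let $M_q$ be the quotient of $\HH^3$ by a torsion-free orientation preserving subgroup of finite index. Its convex core is tiled by copies of the compact prism $D\cap\{r\leq0\}$ and has totally geodesic boundary. So $M_q$ is the structure $M_{TG}$ on an acylindrical manifold. We denote its volume to area ratio by $\rho_q$.

It is convenient to replace $r$ by $s=v(r)$. The volume form becomes $\kappa\,dx\,dt\,ds$, and $D=\{s\geq-m(t)\}$ where $m(t)=v(\artanh t)$. We have
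\[
m'(t)=(1-t^2)^{-2},\qquad\int_0^tm=\tfrac12\,t\artanh t,
\]
and $m(t)/t\geq1$ is increasing. The number $\rho_q$ is the average of $m$ over $\mathcal T$.

As $q\to\infty$ we have $t_0\to0$, $\kappa\to2$, and $\tau\to\frac12(1-x^2)^{-1/2}$ in $C^1[0,\frac12]$. With these limiting values the same formulas describe $[3,3,\infty]$, and $M_\infty$ is an Apollonian manifold. In that case $|\mathcal T|=\pi/6$, and $D\cap\{r\leq0\}$ is one of $24$ congruent pieces of a regular ideal octahedron. Consequently $\rho_q\to V_8/4\pi=\rho_\infty$. The rest of Theorem \ref{thm:acyl} therefore follows from the next statement.

\begin{proposition}\label{prop:calibration}
For $q=\infty$ and for all sufficiently large $q$, we have $h(M_q)=\Phi(\rho_q)$.
\end{proposition}

\begin{proof}
Write $\rho=\rho_q$ and $h=\Phi(\rho)=2\tanh\beta$. The $\beta$-neighborhood of the convex core has finite volume and ratio $h$, so $h(M_q)\leq h$.

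For the opposite inequality we construct a piecewise smooth field $X$ on $D$ with $|X|\leq1$ and $\dv X\geq h$. It will be tangent to the faces of $D$, and its normal component will be continuous across the interfaces. Such a field extends by reflection to $\HH^3$ and descends to $M_q$, where Lemma \ref{lem:basic}(3) applies. The natural candidate, a multiple of $\partial_r$, does not work because the thickness of the core varies. We have to carry flux sideways, from where the core is thick to where it is thin.

Define $b(x)$, $c(x)$ and $G(x)$ by
\[
b=\tau-t_0,\qquad\int_{t_0}^\tau(ct-m)\,dt=0,\qquad G'=\int_{t_0}^\tau(m-\rho)\,dt,\quad G(0)=0.
\]
Then $c\geq1$, $G(\frac12)=0$ and $G'=b\big(\frac c2(\tau+t_0)-\rho\big)$. We claim that
\begin{equation}\label{eq:numbers}
\begin{gathered}
h<1.39,\quad h\rho<0.406,\quad\tau<0.58,\quad c<1.15,\quad c\tau<0.66,\\
hct_0<0.01,\qquad\frac{2h|G|}{b}\sqrt{\kappa^2\tau^2+(\tau'/b)^2}<0.05.
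\end{gathered}
\end{equation}
By uniform convergence it is enough to check this for $q=\infty$. There $h=1.3890\ldots$, $h\rho=0.4050\ldots$ and $t_0=0$. Also $b=\tau\in[\frac12,\frac1{\sqrt3}]$ and $c\tau=\artanh\tau\in(0.549,0.659)$, which gives the bounds on $\tau$, $c$ and $c\tau$. Next,
\[
|G'|=\tau\,\big|\tfrac12\artanh\tau-\rho\big|<0.58\cdot0.038.
\]
Since $G$ vanishes at both ends of $[0,\frac12]$, we get $|G|\leq\frac14\max|G'|<0.006$. Finally $\tau'/\tau=x/(1-x^2)\leq\frac23$, so the square root is at most $\frac43$. The last quantity in \eqref{eq:numbers} is thus below $1.39\cdot4\cdot0.006\cdot\frac43<0.05$.

\medskip
\noindent\textit{Step 1: the core.} Let $u(x,t)=\int_{t_0}^t(c\theta-m(\theta))\,d\theta$. It vanishes at $t=t_0$ and at $t=\tau$. Since $m(t)/t\geq1$ is increasing,
\[
0\leq u\leq\tfrac12(c-1)(t^2-t_0^2)\leq0.075\,(t^2-t_0^2).
\]
On $\{-m\leq s\leq0\}$ put $\lambda=1+s/m\in[0,1]$ and
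\[
X=h\Big(\lambda ct+(1-\lambda)\frac{um'}m\Big)\partial_s-h\,\frac um\,\partial_t.
\]
Its divergence is
\[
\dv X=\frac hm\Big(ct-\frac{um'}m\Big)-h\Big(\frac{ct-m}m-\frac{um'}{m^2}\Big)=h.
\]
The field is tangent to the three side walls. It is also tangent to the bottom face, because $X(s+m)=0$ where $\lambda=0$. On $\{r=0\}$ its $\partial_r$-component is
\[
\sigma:=hct\in[0,0.92).
\]
To bound the norm, note that $|\partial_s|\leq1$ and $|\partial_t|=\cosh r/\sqrt{t^2-t_0^2}$. From $t<0.58$ we get $m'<2.3$ and $\cosh r<1.3$. Together with $m\geq t$, this gives $um'/m\leq t\leq ct$ and $\frac um|\partial_t|<0.1$. Hence
\[
|X|^2\leq1.39^2\,(0.66^2+0.1^2)<1.
\]

\medskip
\noindent\textit{Step 2: a field on the triangle.} On $\mathcal T$ use the coordinates $x$ and $y=(t-t_0)/b\in[0,1]$, in which the area form is $\kappa b\,dx\,dy$. Define
\[
Y=\frac{2hG}{b}\,y\,\partial_x-h(\rho-ct_0)\,y(1-y)\,\partial_y.
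\]
This field is tangent to the sides of $\mathcal T$, and
\[
\dv Y=2hy\Big(\frac c2(\tau+t_0)-\rho\Big)+h(\rho-ct_0)(2y-1)=\sigma-h\rho.
\]
In these coordinates $|y\partial_y|^2=(t-t_0)/(t+t_0)\leq1$ and $|\partial_x|^2\leq\kappa^2\tau^2+(\tau'/b)^2$. So \eqref{eq:numbers} gives
\begin{equation}\label{eq:Y}
|Y|\leq0.406\,(1-y)+0.05\,y\leq0.41\sqrt{1-\sigma}.
\end{equation}
For the second inequality, note that $\sigma$ is affine in $y$, so the right-hand side is concave in $y$. It therefore suffices to check $y=0$, where $\sigma<0.01$, and $y=1$, where $\sigma<0.92$.

\medskip
\noindent\textit{Step 3: the end.} For $0\leq r\leq\beta$ let
\[
\Psi(r)=\cosh^2r-h\big(\rho+v(r)\big),\qquad\Psi_0=\Psi(0)=1-h\rho>0.594.
\]
Then $\Psi(\beta)=\Psi'(\beta)=0$, and
\[
-\frac{\Psi'}{\cosh r}=h\cosh r-2\sinh r\in[0,h],\qquad\Psi''=2+(2\tanh r-h)\sinh2r\leq2.
\]
Thus $4\Psi-(\Psi')^2$ is non-increasing and vanishes at $\beta$, so $(\Psi')^2\leq4\Psi$. Put
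\[
\phi=\frac{\Psi}{\Psi_0\cosh^2r},\qquad z=\frac{(\Psi')^2}{4\Psi_0\cosh^2r}.
\]
We have shown that $0\leq z\leq\phi\leq1$ and $z\leq h^2/(4\Psi_0)<0.82$. On $\mathcal T\times[0,\beta]$ define
\[
X=\big(1-(1-\sigma)\phi\big)\partial_r-\frac{\Psi'}{\Psi_0\cosh^2r}\,Y.
\]
It is tangent to the walls. Its $\partial_r$-component is $\sigma$ at $r=0$, and $X=\partial_r$ at $r=\beta$. By Step 2,
\[
\cosh^2r\,\dv X=(\cosh^2r)'-\frac{\Psi'}{\Psi_0}\big(1-\sigma+\dv Y\big)=(\cosh^2r)'-\Psi'=h\cosh^2r.
\]
Using \eqref{eq:Y} and the monotonicity of $\phi(2-\phi)$ on $[0,1]$, we obtain
\begin{align*}
1-|X|^2&=(1-\sigma)\phi\big(2-(1-\sigma)\phi\big)-\frac{4z}{\Psi_0}|Y|^2\\
&\geq(1-\sigma)\,z\Big(2-z-\frac{4\cdot0.41^2}{0.594}\Big)\geq(1-\sigma)\,z\,(1.18-1.14)\geq0.
\end{align*}
For $r\geq\beta$ take $X=\partial_r$, whose divergence is $2\tanh r\geq h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}\label{sec:counter}
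We build a manifold in which a piece of very large volume is cut off by a totally geodesic surface, and show that this piece determines the Cheeger constant. The same surface will fail to be totally geodesic in $M_{TG}$.

We use three standard facts.
\begin{itemize}
\item (\textit{Pogorelov, Andreev \cite{A}}): A triangulation of the sphere with more than four vertices is dual to a compact right-angled polyhedron in $\HH^3$ if and only if every 3-cycle bounds a triangle and every 4-cycle has a diagonal. The polyhedron is unique up to isometry.
\item Let $W$ be generated by the reflections in a proper subset of the faces of such a polyhedron. Then $M(W)=\HH^3/[W,W]$ is an orientable convex co-compact manifold. If the omitted faces are pairwise non-adjacent, its convex core is tiled by copies of the polyhedron and has totally geodesic boundary, tiled by copies of the omitted faces.
\item (\textit{Johannson \cite{J}}): A convex co-compact manifold homotopy equivalent to an acylindrical one is homeomorphic to it, by a map in the given homotopy class.
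\end{itemize}

\medskip
\noindent\textit{Step 1: the polyhedra.} Let $P_1$ be a stack of $j$ right-angled dodecahedra, glued along opposite faces. It contains $j+1$ pentagons orthogonal to its axis, and we call one of the two outer ones $Q$. The lateral faces of $P_1$ form $j+1$ rings of five, each orthogonal to the plane of one of these pentagons. Put $\rho_1=|P_1|/|Q|$, which tends to infinity with $j$.

Let $P_2$ have as faces a pentagon $Q$, a ring $a_i$ ($i\in\mathbb Z/5$), three rings $b_k,c_k,e_k$ ($k\in\mathbb Z/10$), and a decagon $B$. Consecutive faces of a ring are adjacent, and the remaining adjacencies are
\[
Q\sim a_i,\qquad a_i\sim b_{2i-1},b_{2i},b_{2i+1},\qquad b_k\sim c_k,c_{k+1},\qquad c_k\sim e_k,e_{k+1},\qquad e_k\sim B.
\]
Regard $Q$, the four rings and $B$ as six levels. A cycle of length at most four within two consecutive levels is too short to wind around the axis, so it bounds one or two triangles. In a 4-cycle meeting three levels, the two faces in the middle level are adjacent. Hence $P_2$ exists as a right-angled polyhedron. By uniqueness it has a rotation of order five, so its face $Q$ is regular. Gluing gives a right-angled polyhedron $P=P_1\cup_QP_2$ with a rotation of order five. We keep the name $a_i$ for the faces of $P$ that cross $Q$.

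Now merge the faces $b_3,b_4,b_5$ of $P$ combinatorially into a single face $F$. Its neighbors form the cycle
\[
a_1,\ a_2,\ a_3,\ b_6,\ c_6,\ c_5,\ c_4,\ c_3,\ b_2,
\]
which has no chords. Any other face is adjacent to at most two faces of this cycle, and if there are two, they are consecutive. So the conditions on 3-cycles and 4-cycles persist, and we obtain a right-angled polyhedron $P'$. Its faces $F$ and $B$ are not adjacent.

Consider the reflection groups generated by the following sets of faces:
\begin{align*}
W&:\text{ the faces of $P$ other than $B$},\\
W'&:\text{ the faces of $P$ other than $B,b_3,b_4,b_5$},\\
W''&:\text{ the faces of $P'$ other than $B,F$}.
\end{align*}
The groups $W'$ and $W''$ have the same Coxeter presentation. Hence $M(W')$ is acylindrical, and $M(W'')$ is its structure with totally geodesic core boundary. Since $M(W')$ covers $M(W)$, Lemma \ref{lem:basic}(2) reduces the theorem to proving, for large $j$, that
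\[
h(M(W))\geq\Phi(\rho_1)>h(M(W'')).
\]

\medskip
\noindent\textit{Step 2: $h(M(W))\geq\Phi(\rho_1)$.} Write $h=h(M(W))=2\tanh r_0$. Testing with the union of the copies of $P_1$ gives $h\leq1/\rho_1$, so $r_0\to0$ as $j\to\infty$. Let $C$ be the domain from Lemma \ref{lem:cheegerset}, lifted to $\HH^3$. Let $D=P\cup(B\times[0,\infty))$ be the fundamental polyhedron of $W$, and put $S=\partial C\cap D$. Since $C$ is invariant under $W$, the surface $S$ meets the faces of $D$ orthogonally. It is thus a compact surface with geodesic sides and right-angled corners. It is also invariant under the rotation.

For large $j$ we have
\[
|S|=h\,|C\cap D|\leq\frac{|Q|}{|P_1|}\big(|P_1|+|P_2|+v(1)|B|\big)<\frac32|Q|=\frac{3\pi}4.
\]
The Gauss curvature of $S$ satisfies $-1-\frac12|A|^2\leq K\leq-1+h^2/4<0$. So Lemma \ref{lem:cheegerset} gives
\[
\int_S(-K)\leq2|S|<\frac{3\pi}2.
\]
By Gauss--Bonnet, a component $S'$ with $k$ corners contributes $\frac\pi2(k-4\chi(S'))>0$ to this integral. Hence there are at most two components, and each has $k-4\chi(S')\in\{1,2\}$. The rotation has order five, so it preserves each component. It acts freely on the edges of $D$, so $5$ divides $k$. The case $k=0$ is impossible. Therefore $S'$ has boundary and $\chi(S')\leq1$, which forces $k=5$ and $\chi(S')=1$. In other words, $S'$ is a pentagon.

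The sides of $S'$ lie on one orbit of faces, and consecutive sides lie on adjacent faces. No face in a ring of ten is adjacent to one of its rotated images, so this orbit is a ring of five. The planes of that ring bound an infinite prism over one of the $j+1$ pentagons in $P_1$. Let $r$ be the signed distance to the plane of this pentagon. The disk $S'$ separates the two ends of the prism. Let $H=\pm h$ be its mean curvature for the normal that points to the side where $r\to+\infty$. The surface extends smoothly by reflection, so we may compare it with the level sets of $r$ at its highest and lowest points. This yields
\[
2\tanh\big(\max_{S'}r\big)\leq H\leq2\tanh\big(\min_{S'}r\big).
\]
Hence $S'$ is one of the slices $r=\pm r_0$ of the prism, and $|S'|=|Q|\cosh^2r_0$.

For large $j$ the set $Q\times[0,r_0]$ is a collar of $Q$ in $P_2$, and we have shown that $S\subset P_1\cup(Q\times[0,r_0])$. The rest of $D$ is connected and unbounded, so it misses $C$. We conclude that
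\[
h=\frac{|S|}{|C\cap D|}\geq\frac{|Q|\cosh^2r_0}{|P_1|+|Q|\,v(r_0)}\geq\Phi(\rho_1).
\]

\medskip
\noindent\textit{Step 3: $h(M(W''))<\Phi(\rho_1)$.} Let $W_1\subset W'$ be generated by the faces of $P_1$ other than $Q$, and let $W_1''$ be the corresponding subgroup of $W''$. The manifold $M(W_1)$ has totally geodesic core boundary and ratio $\rho_1$. The manifold $M(W_1'')$ is homeomorphic to it and covers $M(W'')$. By Lemma \ref{lem:basic}(2) and Theorem \ref{thm:acyl},
\[
h(M(W''))\leq h(M(W_1''))\leq\Phi(\rho_1).
\]
Suppose the last inequality is an equality. Then $M(W_1'')$ also has totally geodesic core boundary. By Mostow rigidity, the isomorphism of the two commutator subgroups is induced by an isometry. So the group generated by the reflections in the faces $a_1,\dots,a_5$ of $P'$ has a round circle as limit set, and it preserves a plane $\Pi$.

Each of these five mirrors is orthogonal or equal to $\Pi$. None equals $\Pi$, since the planes of $a_i$ and $a_{i+2}$ are disjoint. The normals of $a_1,a_2,a_3$ are linearly independent, because $a_1$ and $a_3$ are ultraparallel and both are orthogonal to $a_2$. So at most one plane is orthogonal to all three, and $\Pi$ must be the plane of $F$. But then the reflections in $a_4$ and $F$ commute, although these faces of $P'$ are not adjacent. This contradiction proves the theorem. \qed

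\subsection{Manifolds with two large ends}

\begin{proof}[Proof of Theorem \ref{thm:ricci}]
We may assume that $h=h(M)>0$. Exhaust $M$ by compact domains $K_i$, and let $E_i$ minimize perimeter among the sets that agree with $E$ outside $K_i$. By Lemma \ref{lem:basic}(1),
\[
h\,|E_i\triangle E|\leq\Per(E_i\triangle E)\leq\Per(E_i)+\Per(E)\leq2\Per(E).
\]
A subsequence converges in $L^1_{loc}$ to a locally perimeter minimizing set $E_\infty$ with $\Per(E_\infty)\leq\Per(E)$ and $|E_\infty\triangle E|<\infty$. Thus $E_\infty$ and its complement both have infinite volume, so the perimeter measure of $E_\infty$ has non-empty support. The theorem now follows from case (b) of Proposition \ref{prop:HK}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
If $N$ is not a handlebody, compressing $\partial N$ as far as possible leaves a closed, two-sided, incompressible surface $\Sigma$ of positive genus. Let $\widehat M$ be the cover associated with $\pi_1(\Sigma)$. The surface lifts to $\widehat M$ as a homotopy equivalence, so it separates $\widehat M$ into two non-compact parts. Both have infinite volume, since the injectivity radius is bounded below. Hence $h(M)\leq h(\widehat M)\leq2/\alpha$ by Lemma \ref{lem:basic}(2) and Theorem \ref{thm:ricci}.

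Now let $\partial N$ be incompressible and $h(M)=2/\alpha$. By \eqref{eq:Z}, $N$ must be an interval bundle. So $M$ or a double cover of $M$ is quasi-Fuchsian, and it has Cheeger constant $2/\alpha$. By Theorem \ref{thm:ricci} it contains a complete totally geodesic surface of finite area, which is closed because there are no cusps. The fundamental group of this surface has finite index, so the limit set is a round circle and the manifold is Fuchsian. Conversely, the field \eqref{eq:X0} is invariant under every isometry of a Fuchsian manifold, so it descends to any quotient. Lemma \ref{lem:basic}(3) then gives equality.
\end{proof}

\begin{remark}\label{rem:examples}
Both hypotheses of Corollary \ref{cor:all} are needed. Given a plane $\Pi$ and $L>0$, let $X_\Pi$ be the unit radial field centered at a point of $\Pi$. It is tangent to $\Pi$ and has divergence at least $2$. Any field $X$ with $|X|\leq1$ can be replaced by
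\[
\eta X_\Pi+(1-\eta)X,\qquad\eta=\big(1-\mathrm{dist}(\cdot,\Pi)/L\big)_+.
\]
The new field is tangent to $\Pi$ and has norm at most $1$. Its divergence in the $L$-neighborhood of $\Pi$ is at least $\min\{2,\dv X\}-2/L$.

First start from a unit radial field on $\HH^3$, and do this for $g+1$ planes that are more than $2L$ apart and bound a common region. The orientation preserving subgroup of the resulting reflection group is a Schottky group of rank $g$, and its quotient has $h\geq2-2/L$.

Next start from the field \eqref{eq:X0} on a Fuchsian manifold. Remove a half-space whose $L$-neighborhood is embedded and lies in $\{r>L\}$, and double along its boundary plane. The result is convex co-compact with compressible boundary. For large $L$ we have $2\tanh L-2/L>2/\alpha$, so its Cheeger constant is exactly $2/\alpha$.
\end{remark}

\end{document}
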